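# Fréchet and sequential groups in the Tukey order: a solution of Feng's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume the Proper Forcing Axiom (PFA). We prove that a topological group whose underlying space is a $k$-space has Tukey type $1$, $\omega$ or $\omega^\omega$, or is Tukey above $[\omega_1]^{<\omega}$. Every non-metrizable Fréchet group falls in the last case. Hence Feng's metrization problem is independent of ZFC, relative to a supercompact cardinal. We also construct a countable counterexample to Feng's problem from the Continuum Hypothesis (CH).

## 1. Introduction

All groups are Hausdorff. The Tukey type of a group is that of its neighbourhood filter at the identity $e$, ordered by reverse inclusion. Feng [F, Question 5.3] asked:

> If $G$ is a Fréchet group and $[\omega_1]^{<\omega}\not\le_T G$, must $G$ be metrizable?

### Previous results

Kuzeljević, Milošević and Todorčević [KMT] construct a counterexample from a Souslin $\ell_\infty$-tree. They also report earlier counterexamples from $\square(\theta)$ with $\theta>\omega_1$ [T3], and from $\clubsuit$ [MT]. They leave open whether there is one in ZFC.

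The known positive results restrict either the Tukey type or the size of the group.

* A Fréchet group is metrizable if it is Tukey below $\omega^\omega$ [GKL], below the directed set of compact subsets of a separable metric space [F], or below a basic order (Todorčević; see [KMT, §1]).
* A group that is a $k$-space and is Tukey below $\omega^\omega$ is metrizable or has an open $k_\omega$-subgroup ([GKL], using [BZ]).
* A Fréchet group of type $\omega\times\omega_1$ cannot exist [KM]. With Todorčević's classification of cofinal types [T1], the results of [KM] answer the question under PFA for groups of character at most $\omega_1$.
* Consistently, all separable Fréchet groups are metrizable [HR], and all countable sequential groups are metrizable or $k_\omega$ [HS]. Both statements fail under PFA.

### New results

A space is a *$k$-space* if a set is closed whenever its intersection with every compact set is closed. It is a *$k_\omega$-space* if one countable cover by compact sets suffices for this test. Fréchet spaces are sequential, and sequential spaces are $k$-spaces.

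**Theorem A (PFA).** *Let $G$ be a topological group that is a $k$-space. Exactly one of the following holds.*

1. *$G$ is metrizable.*
2. *$G\equiv_T\omega^\omega$, $G$ is not Fréchet, and $G$ has an open $k_\omega$-subgroup whose compact subsets are metrizable.*
3. *$[\omega_1]^{<\omega}\le_T G$.*

*In particular, a Fréchet group $G$ is metrizable if and only if $[\omega_1]^{<\omega}\not\le_T G$.*

There is no restriction on cardinality, character or commutativity. So the extra hypothesis in the counterexample of [KMT] cannot be eliminated by any construction. Feng's question is independent of ZFC, provided a supercompact cardinal is consistent. Some large cardinal is necessary, because $\square(\omega_2)$ gives a counterexample and holds unless $\omega_2$ is weakly compact in $L$.

**Theorem B (CH).** *There is a countable non-metrizable Fréchet Boolean group $G$ with $[\omega_1]^{<\omega}\not\le_T G$.*

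The P-ideal dichotomy (PID) is consistent with CH, relative to a supercompact cardinal [T2]. Thus PID cannot replace PFA in Theorem A. Moreover, the hypotheses of all three earlier counterexamples fail under PID + CH.

The forcing in Section 3 uses Todorčević's method of models as side conditions. The statement of Lemma 4.2, and the plan of applying it to the ideal generated by compact sets, are modelled on the Invariant Ideal Axiom of Hrušák and Shibakov [HS]. That axiom is not used.

## 2. Preliminaries

"Neighbourhood" means a neighbourhood of $e$, not necessarily open, unless another point is named. We write $a\subseteq^*b$, and say that $b$ *almost contains* $a$, if $a\setminus b$ is finite.

The group $G$ has *calibre $(\omega_1,\omega)$* if, for all neighbourhoods $U_\alpha$ ($\alpha<\omega_1$), there is an infinite $I\subseteq\omega_1$ such that $\bigcap_{\alpha\in I}U_\alpha$ is a neighbourhood. This is equivalent to $[\omega_1]^{<\omega}\not\le_T G$. Indeed, a sequence violating the calibre gives the Tukey map $s\mapsto\bigcap_{\alpha\in s}U_\alpha$. Conversely, a Tukey map restricted to singletons gives such a sequence.

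We use the following terms.

* A countably infinite set *converges to $g$* if every neighbourhood of $g$ almost contains it. It is *null* if it converges to $e$.
* A *sequential neighbourhood* is a set that contains $e$ and almost contains every null set.
* A *$\pi$-network* is a family of nonempty sets such that every neighbourhood contains one of them.
* "Closed discrete" and "relatively compact" always refer to $G$.

The next two lemmas are theorems of ZFC. The first is essentially [F, Theorem 5.4], and part (b) of the second is due to Nyikos [N].

**Lemma 2.1.** *Suppose $G$ has calibre $(\omega_1,\omega)$ and $A\subseteq G$ has no infinite closed discrete subset. Then $\overline A$ is compact and metrizable.*

*Proof.* Uniformly separated sets are closed discrete. Hence $A$, and therefore $K=\overline A$, is totally bounded in the left uniformity.

Suppose no countable family of continuous left-invariant pseudometrics separates the points of $K$. Recursively choose such pseudometrics $d_\alpha$ and points $x_\alpha,y_\alpha\in K$, for $\alpha<\omega_1$, with
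$$d_\alpha(x_\alpha,y_\alpha)=1,\qquad d_\xi(x_\alpha,y_\alpha)=0\quad(\xi<\alpha).$$
By the calibre, there are an infinite $I\subseteq\omega_1$ and a neighbourhood $V$ such that $d_\alpha(e,v)<1/2$ for all $\alpha\in I$ and $v\in V$. Total boundedness gives $\xi<\alpha$ in $I$ with $x_\xi^{-1}x_\alpha,\ y_\xi^{-1}y_\alpha\in V$. Then $d_\xi(x_\xi,y_\xi)<1$, a contradiction.

So some continuous pseudometric $d$ on $G$ is a metric on $K$. Suppose it does not induce the topology of $K$. Then there are $x\in K$ and a closed neighbourhood $O$ of $x$ such that every open $d$-ball about $x$ meets $K\setminus O$, and hence meets $A\setminus O$. Choose distinct $a_n\in A\setminus O$ with $d(a_n,x)\to0$. They have an accumulation point $y\in K$. But $y\ne x$ and $d(x,y)=0$, a contradiction.

Thus $K$ is metrizable. It is compact because every sequence in its dense subset $A$ has a cluster point. ∎

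**Lemma 2.2.** *Let $G$ be sequential.*

*(a) If $W_n$ ($n<\omega$) are sequential neighbourhoods, then $\bigcup_nW_0W_1\cdots W_n$ is open.*

*(b) If $G$ has a countable $\pi$-network of sequential neighbourhoods, then $G$ is metrizable.*

*Proof.* (a) If $y_k\to y\in W_0\cdots W_n$, then eventually $y^{-1}y_k\in W_{n+1}$. So the union is sequentially open.

(b) We may assume that the $\pi$-network $(W_n)$ is decreasing. For each $n$ there is $m$ with $W_m^2\subseteq W_n$. Otherwise we could choose $x_m,y_m\in W_m$ with $x_my_m\notin W_n$, although $x_my_m\to e$.

Given $n$, choose members $V_i$ of the $\pi$-network with $V_0^2\subseteq W_n$ and $V_{i+1}^2\subseteq V_i$. Then $\bigcup_iV_0\cdots V_i\subseteq W_n$, so $W_n$ is a neighbourhood by (a). Apply the Birkhoff–Kakutani theorem. ∎

## 3. A consequence of PFA

**Proposition 3.1 (PFA).** *Let $\mathcal J$ be a $\sigma$-ideal on a set $S$ that contains all singletons but not $S$. Let $\mathcal H$ be an ideal of countable subsets of $S$ containing all finite sets. Let $\mathcal L$ be a family of nonempty countable subsets of $S$. Assume:*

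*(a) every subset of $S$ outside $\mathcal J$ has a subset in $\mathcal L$;*

*(b) for every countable $\mathcal L_0\subseteq\mathcal L$ there is $X\in\mathcal H$ such that $X\cap Z$ has a subset in $\mathcal L$ for each $Z\in\mathcal L_0$.*

*Then there is an uncountable $Y\subseteq S$ all of whose countable subsets belong to $\mathcal H$.*

*Proof.* Fix a well-order of $\mathcal H$ and a sufficiently large regular $\theta$. A *model* is a countable $M\prec H(\theta)$ containing $S,\mathcal J,\mathcal H,\mathcal L$ and the well-order. Let $X_M$ be the least witness to (b) for $\mathcal L\cap M$. If $M\in M'$ are models, then $M\subseteq M'$ and $X_M\in M'$.

**Claim.** *If $M_1\in\dots\in M_k$ are models and $F\in M_1$ is a subset of $S$ outside $\mathcal J$, then*
$$F\cap M_1\cap X_{M_1}\cap\dots\cap X_{M_k}\ne\emptyset .$$

By (a), choose $Z_0\in\mathcal L\cap M_1$ with $Z_0\subseteq F$. Since $Z_0$ is countable, $Z_0\subseteq M_1$. Given $Z_{j-1}\in\mathcal L\cap M_j$, there is $Z_j\in\mathcal L$ with $Z_j\subseteq Z_{j-1}\cap X_{M_j}$. If $j<k$, elementarity lets us take $Z_j\in M_{j+1}$. Any point of $Z_k$ proves the claim.

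**The forcing.** A condition in $\mathbb P$ is a finite set $\{(M_i,x_i):i<n\}$ such that each $M_i$ is a model,
$$x_i\in S\setminus\bigcup(\mathcal J\cap M_i),\qquad\text{and}\qquad (M_i,x_i)\in M_{i+1}\ \text{ when } i+1<n.$$
Put $q\le p$ if $q\supseteq p$ and $x'\in X_M$ whenever $(M,x)\in p$, $(M',x')\in q\setminus p$ and $M'\in M$. This relation is transitive.

**Properness.** Let $N$ be a countable elementary submodel of a much larger $H(\lambda)$, containing all these objects. Let $p\in\mathbb P\cap N$. Put $M=N\cap H(\theta)$ and choose $x\in S\setminus\bigcup(\mathcal J\cap M)$. We show that $p^+=p\cup\{(M,x)\}$, which extends $p$, is $(N,\mathbb P)$-generic.

Let $D\in N$ be dense open, and let $r\le p^+$ belong to $D$. Put $r_0=r\cap M$, and list $r\setminus r_0$ increasingly as $(M_1,x_1),\dots,(M_k,x_k)$. Thus $M_1=M$.

Let $T_k$ be the set of $(y_1,\dots,y_k)\in S^k$ for which some condition in $D$ consists of $r_0$ followed by pairs $(M_1',y_1),\dots,(M_k',y_k)$. For $i<k$ define, downwards,
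$$T_i=\{t\in S^i:\{y:t^\frown y\in T_{i+1}\}\notin\mathcal J\}.$$
All these sets belong to $M$. By downward induction, $(x_1,\dots,x_i)\in T_i$. Indeed, the set $\{y:(x_1,\dots,x_i,y)\in T_{i+1}\}$ belongs to $M_{i+1}$ and contains $x_{i+1}$, so it is not in $\mathcal J$.

In particular, the empty sequence is in $T_0$. Applying the claim $k$ times, we obtain $(y_1,\dots,y_k)\in T_k\cap M$ with $y_i\in X_{M_j}$ for all $i,j$. Let $r'\in D\cap N$ witness that this tuple is in $T_k$. Then $r'\in M$, and $r\cup r'$ is a condition extending both $r$ and $r'$. This proves properness.

**The set $Y$.** For each $\alpha<\omega_1$, the conditions with a model containing $\alpha$ are dense, since a pair can always be added on top. By PFA, some filter $\Gamma$ meets all these dense sets. Put
$$Y=\{x:(M,x)\in\textstyle\bigcup\Gamma\text{ for some }M\}.$$
The pairs in $\bigcup\Gamma$ form an uncountable chain. Distinct pairs have distinct second coordinates because $\mathcal J$ contains the singletons. So $Y$ is uncountable.

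Let $Y_0\subseteq Y$ be countable. Since the models in the chain cover $\omega_1$, some pair $(M,x)\in p\in\Gamma$ lies above all the pairs corresponding to $Y_0$. Every point of $Y_0$ that does not occur in $p$ belongs to $X_M$. Hence $Y_0\subseteq^*X_M$, and $Y_0\in\mathcal H$. ∎

We also use Todorčević's P-ideal dichotomy [T2]. A *P-ideal* on $S$ is an ideal $\mathcal P$ of countable subsets of $S$, containing the finite sets, such that any countably many members are almost contained in a single member.

> **PID.** Either some uncountable subset of $S$ has all its countable subsets in $\mathcal P$, or $S$ is a countable union of sets with no infinite subset in $\mathcal P$.

This is a special case of Proposition 3.1. Take $\mathcal H=\mathcal P$, let $\mathcal L$ consist of its infinite members, and let $\mathcal J$ be generated by the sets with no subset in $\mathcal L$.

## 4. Two lemmas on the neighbourhood filter

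In this section, assume PFA and let $G$ be a sequential group of calibre $(\omega_1,\omega)$. In particular, $G$ is countably tight.

Let $\mathcal N$ be the set of closed neighbourhoods. Let $\mathcal H$ consist of the countable $X\subseteq\mathcal N$ such that each neighbourhood is contained in only finitely many members of $X$. By the calibre, the conclusion of Proposition 3.1 fails for $S=\mathcal N$ and this $\mathcal H$. So no $\mathcal J$ and $\mathcal L$ can satisfy its hypotheses.

The first lemma is a P-ideal argument of a standard kind.

**Lemma 4.1.** *Let $\mathcal B$ be a family of null sets, any countably many of which are almost contained in a single null set. Then there is a countable $\pi$-network of closed sets, each of which contains $e$ and almost contains every member of $\mathcal B$.*

*Proof.* Let $\mathcal J$ be the $\sigma$-ideal generated by the nonempty $F\subseteq\mathcal N$ such that $b\subseteq^*\bigcap F$ for every $b\in\mathcal B$. It contains the singletons. If countably many generators cover $\mathcal N$, their intersections form the required $\pi$-network. So suppose $\mathcal N\notin\mathcal J$.

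Let $\mathcal L$ consist of the sets $\{U_k:k<\omega\}\subseteq\mathcal N$ for which there are $b\in\mathcal B$ and distinct points $y_k\in b\setminus U_k$. If $F\notin\mathcal J$, then $b\setminus\bigcap F$ is infinite for some $b\in\mathcal B$. This gives (a).

For (b), let $Z_n=\{U_{n,k}:k<\omega\}\in\mathcal L$ have witnesses $b_n$ and $y_{n,k}$. Take a null set $c$ almost containing every $b_n$. Choose infinite sets $I_n\subseteq\omega$ so that the points $y_{n,k}$, for $n<\omega$ and $k\in I_n$, are all distinct and lie in $c$. Every neighbourhood contains all but finitely many of these points. Hence
$$X=\{U_{n,k}:n<\omega,\ k\in I_n\}$$
belongs to $\mathcal H$ and witnesses (b). This is a contradiction. ∎

**Lemma 4.2.** *Let $Q\subseteq G$ be a subspace with a countable network, and let $\mathcal I$ be an ideal on $Q$, possibly improper. At least one of the following holds.*

*(i) There is a countable $\pi$-network consisting of subsets of $Q$ outside $\mathcal I$.*

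*(ii) There are a neighbourhood $V$ and sets $P_n\in\mathcal I$ ($n<\omega$) such that every infinite subset of $Q$ converging to a point of $V$ has infinite intersection with some $P_n$.*

The limit in (ii) need not belong to $Q$.

*Proof.* Suppose both fail. Let $\mathcal J$ be the $\sigma$-ideal generated by the nonempty $F\subseteq\mathcal N$ with $Q\cap\bigcap F\notin\mathcal I$. Since (i) fails, $\mathcal N\notin\mathcal J$. Since (ii) fails, $Q\cap U\notin\mathcal I$ for every $U\in\mathcal N$: otherwise take $V=\operatorname{int}U$ and $P_n=Q\cap U$. So $\mathcal J$ contains the singletons.

Fix a countable network $\mathcal R$ for $Q$ that contains $\emptyset$ and is closed under finite unions. For $Z\subseteq\mathcal N$ and $s\in\mathcal R$, put
$$Z[s]=\{U\in Z:U\cap s=\emptyset\},\qquad \operatorname{tr}Z=\{s\in\mathcal R:Z[s]\ne\emptyset\}.$$
For $s\in\operatorname{tr}Z$, put $P(Z,s)=Q\cap\bigcap Z[s]$. The members of $Z$ are closed and $\mathcal R$ is a network, so
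$$Q\setminus P(Z,s)=\bigcup\{t\in\operatorname{tr}Z:s\subseteq t\}.\tag{1}$$
In particular, $P(Z,s)$ depends only on $s$ and $\operatorname{tr}Z$.

Let $\mathcal L$ consist of the nonempty countable $Z\subseteq\mathcal N$ such that $P(Z,s)\in\mathcal I$ for all $s\in\operatorname{tr}Z$.

*Verification of (a).* Given $F\notin\mathcal J$, put
$$F'=F\setminus\bigcup\{F[s]:s\in\mathcal R,\ F[s]\in\mathcal J\}.$$
Then $F\setminus F'\in\mathcal J$, so $F'\neq\emptyset$. If $s\in\operatorname{tr}F'$, then $F[s]\notin\mathcal J$. Hence $F'[s]\notin\mathcal J$, and so $P(F',s)\in\mathcal I$. Choose a countable $Z\subseteq F'$ with $\operatorname{tr}Z=\operatorname{tr}F'$. By (1), $Z\in\mathcal L$.

*Verification of (b).* Let $Z_n\in\mathcal L$ for $n<\omega$. Consider the infinite convergent subsets of $Q$ that have finite intersection with each of the countably many sets $P(Z_n,s)$. Since (ii) fails, $e$ is in the closure of the set of their limits. By countable tightness, there are such sets $c_i$, with limits $g_i$, for which $e\in\overline{\{g_i:i<\omega\}}$. Fix an injective enumeration of each $c_i$.

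List all pairs $(n,s)$ with $s\in\operatorname{tr}Z_n$ as $(n_m,s_m)$, $m<\omega$. Fix $m$ and start with $t=s_m$. For $i=0,\dots,m$ in turn, choose
$$q_{m,i}\in c_i\setminus P(Z_{n_m},t)$$
outside the first $m$ points of $c_i$. Then use (1) to enlarge $t$, within $\operatorname{tr}Z_{n_m}$, so that it contains $q_{m,i}$. At the end, choose $U_m\in Z_{n_m}$ disjoint from $t$.

Put $X=\{U_m:m<\omega\}$. For every $n$ we have $\operatorname{tr}(X\cap Z_n)=\operatorname{tr}Z_n$, so $X\cap Z_n\in\mathcal L$. Every open neighbourhood $W$ contains some $g_i$, and then $q_{m,i}\in W\setminus U_m$ for all large $m$. Thus $X\in\mathcal H$.

So (a) and (b) both hold, a contradiction. ∎

## 5. Proof of Theorem A

The three alternatives are mutually exclusive, since $[\omega_1]^{<\omega}\not\le_T\omega^\omega$ (see [F, §2]).

Assume PFA, and let $G$ be a **non-metrizable** group of calibre $(\omega_1,\omega)$ that is a $k$-space. We must prove alternative 2. By Lemma 2.1, compact subsets of $G$ are metrizable. Hence $G$ is sequential, and Section 4 applies.

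**Lemma 5.1.** *Every countable $\pi$-network has a relatively compact member.*

*Proof.* Suppose not. By Lemma 2.1, there is a $\pi$-network of infinite closed discrete sets $D_n=\{d_{n,k}:k<\omega\}$, $n<\omega$, each enumerated injectively.

We show that any countably many null sets $b_j$ ($j<\omega$) are almost contained in one null set. Lemma 4.1, applied to the family of all null sets, and Lemma 2.2(b) then make $G$ metrizable, a contradiction.

Let $Q$ be the countable subgroup generated by the $D_n$ and the $b_j$. Call $P\subseteq Q$ *thin* if $b_j\setminus\overline{P^{-1}P}$ is infinite for some $j$. Let $\mathcal I$ be the ideal of finite unions of thin sets. It contains the finite subsets of $Q$.

**Claim.** *For every $P\in\mathcal I$ there are $r<\omega$ and sets $E_k\subseteq Q$ ($k<\omega$) of size at most $r$ such that:*

* *every neighbourhood contains $E_k$ for all large $k$;*
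* *$gE_k\not\subseteq P$ for all $g\in G$ and all $k$.*

We use induction on the number of thin sets. For $P=\emptyset$, take $E_k=\{e\}$. Suppose $r$ and $(E_k)$ work for $P$, and let $R$ be thin.

The set $K=\overline{R^{-1}R}$ is closed and symmetric, and some $b_j\setminus K$ is infinite. Recursively choose distinct $y_l\in b_j\setminus K$ with
$$y_l^{-1}y_{l'}\notin K\qquad(l\ne l').$$
This is possible because $y^{-1}y_l\to y_l\notin K$ as $y\to e$.

Put $F_k=\{y_k,\dots,y_{k+r}\}$. Since $K$ is closed, there is $m(k)\ge k$ such that
$$u^{-1}f^{-1}f'u\notin K\quad\text{for all }u\in E_{m(k)}\text{ and all distinct }f,f'\in F_k.\tag{2}$$
The sets $F_kE_{m(k)}$ have size at most $r(r+1)$ and eventually lie in any given neighbourhood.

Suppose $gF_kE_{m(k)}\subseteq P\cup R$. For each $f\in F_k$ there is $u\in E_{m(k)}$ with $gfu\notin P$, and hence $gfu\in R$. Since $|F_k|>r$, two distinct $f,f'$ have the same $u$. Then $u^{-1}f^{-1}f'u\in R^{-1}R$, contrary to (2). So these sets work for $P\cup R$, and the claim follows.

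We next show that alternative (ii) of Lemma 4.2 fails. Suppose $V$ and $(P_n)$ witness it. We may assume that $V$ is closed and $e\in P_0\subseteq P_1\subseteq\cdots$. By the claim, there are $u_{n,k}\in Q$ such that $u_{n,k}\to e$ as $k\to\infty$ and $d_{n,k}u_{n,k}\notin P_n$. Put
$$A_n=\{d_{n,k}u_{n,k}:k<\omega\},\qquad A=V\cap\bigcup_nA_n.$$
No $A_n$ has an infinite convergent subset, since otherwise $D_n$ would have one.

We have $e\notin A$. On the other hand, if a neighbourhood $W$ contains $D_n$, then $W^2$ meets $A_n$. Hence $e\in\overline A$. Since $G$ is sequential, $A$ has an infinite convergent subset $c$, and its limit lies in $V$. For each $n$, the set
$$c\cap P_n\subseteq\bigcup_{m<n}(c\cap A_m)$$
is finite. This contradicts (ii).

So alternative (i) gives a $\pi$-network $\{H_m:m<\omega\}$ of subsets of $Q$ that are not thin. The sets $W_m=\overline{H_m^{-1}H_m}$ also form a $\pi$-network, and each almost contains every $b_j$. The set
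$$\bigcup_j\,(b_j\cap W_0\cap\dots\cap W_j)$$
almost contains every $b_j$. It is almost contained in every $W_m$, so it is null. ∎

An *exhaustion* for $Q\subseteq G$ is an increasing sequence of compact subsets $K_n$ of $G$ such that every relatively compact subset of $Q$ lies in some $K_n$. In particular, the $K_n$ cover $Q$.

**Lemma 5.2.** *Every $\sigma$-compact $Q\subseteq G$ has an exhaustion.*

*Proof.* We may replace $Q$ by the subgroup it generates. Being a countable union of compact metrizable sets, $Q$ has a countable network and a countable dense subset $Q_0$.

Apply Lemma 4.2 to the ideal of relatively compact subsets of $Q$. Lemma 5.1 excludes (i), so let $V$ and $(P_m)$ witness (ii). Choose increasing compact sets $K_n$ that cover $Q$ and such that each $qP_m$, for $q\in Q_0$ and $m<\omega$, lies in some $K_n$.

Suppose $A\subseteq Q$ is relatively compact and there are points $y_n\in A\setminus K_n$ for all $n$. The set $\{y_n:n<\omega\}$ is infinite and meets each $K_n$ in a finite set. Since $\overline A$ is compact and metrizable, this set has an infinite subset $c$ converging to some $g\in\overline Q$.

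Choose $q\in Q_0$ with $q^{-1}g\in V$. By (ii), $q^{-1}c$ has infinite intersection with some $P_m$. Then $c$ has infinite intersection with some $K_n$, a contradiction. ∎

**Lemma 5.3.** *Some $\sigma$-compact subset of $G$ almost contains every null set.*

*Proof.* Suppose not. Recursively, for $\alpha<\omega_1$, choose an exhaustion $(K_{\alpha,n})_n$ for $\{e\}\cup\bigcup_{\xi<\alpha}b_\xi$, and then a null set $b_\alpha$ disjoint from all $K_{\xi,n}$ with $\xi\le\alpha$ and $n<\omega$. The $b_\alpha$ are pairwise disjoint and omit $e$. Moreover,
$$\text{every compact set meets only countably many }b_\alpha.\tag{3}$$
Indeed, if $K$ is compact, then $K\cap\bigcup_\alpha b_\alpha$ has a countable dense subset. That subset, and hence its closure, lies in some $K_{\xi,n}$. So $K$ misses $b_\alpha$ for all $\alpha\ge\xi$.

Call a family of sets *compact-finite* if each compact set meets only finitely many of its members.

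**Step 1.** *A family of countable subsets of $G$ either has an uncountable compact-finite subfamily, or is a countable union of families with no infinite compact-finite subfamily.*

A family is compact-finite if all its countable subfamilies are. By PID, it therefore suffices to show that the countable compact-finite subfamilies form a P-ideal.

Given such subfamilies $X_m$ ($m<\omega$), take an exhaustion $(K_m)$ for the union of all their members. Then
$$\bigcup_m\{c\in X_m:c\cap K_m=\emptyset\}$$
is compact-finite and almost contains each $X_m$.

**Step 2.** *If $Y\subseteq\omega_1$ is uncountable and $s_\alpha\subseteq b_\alpha$ is finite for each $\alpha\in Y$, then there is an uncountable $Y'\subseteq Y$ such that each compact set meets $s_\alpha$ for only finitely many $\alpha\in Y'$.*

We may assume that the $s_\alpha$ have the same size and treat one coordinate at a time. So let $s_\alpha=\{y_\alpha\}$ and apply Step 1. Its second alternative would give an uncountable set of points $y_\alpha$ with no infinite closed discrete subset. This contradicts Lemma 2.1 and (3).

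**Step 3.** *The family $S=\bigcup_{\alpha<\omega_1}[b_\alpha]^\omega$ has no uncountable compact-finite subfamily.*

Suppose $c_\beta=\{c_\beta(k):k<\omega\}$, for $\beta<\omega_1$, are distinct members of such a subfamily, each enumerated injectively. Fix injections $i_\beta:\beta\to\omega$ and put
$$a_\xi=\{c_\beta(i_\beta(\xi)):\xi<\beta<\omega_1\}.$$
Each $a_\xi$ meets every compact set in a finite set. It is therefore closed, and $G\setminus a_\xi$ is a neighbourhood.

If $I\subseteq\omega_1$ is countably infinite and $\beta>\sup I$, then $\bigcup_{\xi\in I}a_\xi$ contains infinitely many points of the null set $c_\beta$. So $\bigcap_{\xi\in I}(G\setminus a_\xi)$ is not a neighbourhood. This contradicts the calibre.

By Steps 1 and 3, we can write $S=\bigcup_nS_n$, where no $S_n$ has an infinite compact-finite subfamily.

**Step 4.** *For every $\alpha$ there are $n_\alpha<\omega$, a finite $s_\alpha\subseteq b_\alpha$ and an infinite $b'_\alpha\subseteq b_\alpha$ such that $s_\alpha\cup c$ has a subset in $S_{n_\alpha}$ for every infinite $c\subseteq b'_\alpha$.*

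Otherwise, recursively choose infinite sets $b_\alpha\supseteq c_0\supseteq c_1\supseteq\cdots$ and distinct points $y_n\in c_n$ such that $\{y_i:i<n\}\cup c_n$ has no subset in $S_n$. Then $\{y_i:i<\omega\}$ belongs to $S$ but to no $S_n$, a contradiction.

By Step 2, fix $n$ and an uncountable $Y\subseteq\omega_1$ such that $n_\alpha=n$ for all $\alpha\in Y$, and each compact set meets $s_\alpha$ for only finitely many $\alpha\in Y$.

**Step 5.** *For each countable $I\subseteq Y$, some compact set almost contains every $b'_\alpha$ with $\alpha\in I$.*

Take an exhaustion $(K_m)$ for $\bigcup_{\alpha\in I}b_\alpha$. Suppose some $K_m$ almost contains $b'_\alpha$ for all but finitely many $\alpha\in I$. Adding $e$ and the exceptional sets to $K_m$ gives the required compact set.

Otherwise, choose distinct $\alpha_m\in I$ such that $b'_{\alpha_m}\setminus K_m$ is infinite and $s_{\alpha_m}\cap K_m=\emptyset$. Step 4 gives $c_m\in S_n$ with $c_m\subseteq b_{\alpha_m}\setminus K_m$. These sets form an infinite compact-finite subfamily of $S_n$, which is impossible.

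**Conclusion.** Compact subsets of $G$ are first countable. So Step 5 and diagonalization show that any countably many members of $\mathcal B=\{b'_\alpha:\alpha\in Y\}$ are almost contained in one null set. Lemma 4.1 now gives a countable $\pi$-network each of whose members meets uncountably many $b_\alpha$. By (3), none of its members is relatively compact. This contradicts Lemma 5.1. ∎

We can now verify alternative 2.

**The open subgroup.** Let $H$ be the subgroup generated by the set given by Lemma 5.3. It is $\sigma$-compact and is a sequential neighbourhood. By Lemma 2.2(a), it is open, and hence closed.

Lemma 5.2 gives compact sets $K_0\subseteq K_1\subseteq\cdots\subseteq H$, with $e\in K_0$, such that every compact subset of $H$ lies in one of them. Since $H$ is a $k$-space, it is a $k_\omega$-space. Also,
$$\text{every sequence converging to }e\text{ is eventually in some }K_n.\tag{4}$$

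**$G\le_T\omega^\omega$.** Let $(W_{n,k})_k$ be a decreasing local base at $e$ in $K_n$. For $f\in\omega^\omega$, put
$$U_f=\bigcup_nW_{0,f(0)}\cdots W_{n,f(n)}.$$
Suppose $y_k\to y\in W_{0,f(0)}\cdots W_{n,f(n)}$. By (4), there is $m>n$ such that eventually $y^{-1}y_k\in W_{m,f(m)}$, and then $y_k\in U_f$. So $U_f$ is open.

Given a neighbourhood $U$, choose neighbourhoods $V_n$ with $V_0^2\subseteq U$ and $V_{n+1}^2\subseteq V_n$. Choose $f$ with $W_{n,f(n)}\subseteq V_n$ for all $n$. Then $U_f\subseteq U$. Thus $f\mapsto U_f$ is monotone and has cofinal range in the neighbourhood filter.

**$\omega^\omega\le_TG$.** No $K_n$ is a sequential neighbourhood, since otherwise Lemma 2.2(b) would apply to $(W_{n,k})_k$. Choose null sets $c_n=\{c_n(k):k<\omega\}\subseteq H\setminus K_n$, enumerated injectively. For $f\in\omega^\omega$, the set
$$a_f=\{c_n(k):n<\omega,\ k\le f(n)\}$$
meets each $K_m$ in a finite set. So it is closed, and it omits $e$.

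If a neighbourhood $U$ misses $a_f$, then $f(n)<\min\{k:c_n(k)\in U\}$ for every $n$. Hence $f\mapsto G\setminus a_f$ is a Tukey map.

**$G$ is not Fréchet.** Put
$$A=\{c_0(n)c_n(k):n,k<\omega\}\setminus\{e\}.$$
Every $c_0(n)$ is in $\overline A$, so $e\in\overline A$. Suppose a sequence $c_0(n_i)c_{n_i}(k_i)$ in $A$ converges to $e$. For fixed $n$, the set $c_0(n)c_n$ converges to $c_0(n)\ne e$, so $n_i\to\infty$. It follows that $c_{n_i}(k_i)\to e$, contrary to (4).

This proves Theorem A. ∎

## 6. Proof of Theorem B

Let $I\subseteq\mathcal P(\omega)$ contain the finite sets and be closed under finite unions. As in [KMT], the subgroups
$$U_a=\{s\in[\omega]^{<\omega}:s\cap a=\emptyset\}\qquad(a\in I)$$
form a local base for a Hausdorff group topology on $G_I=([\omega]^{<\omega},\triangle)$, and $G_I\equiv_T(I,\subseteq)$. We construct $I$ by a recursion in the style of the classical CH constructions of S-spaces.

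Give $\mathcal P(\omega)$ the Cantor topology. By CH, fix a nonprincipal P-point ultrafilter [R], and call a set *small* if it is not in the ultrafilter. We use three facts.

* **(S1)** Any countably many small sets are almost contained in one small set. This is the P-point property.
* **(S2)** A sequence of pairwise disjoint sets has a subsequence with small union. Take either the even or the odd terms.
* **(S3)** If small sets $a_k$ converge to a small set $a$, then some subsequence has small union.

For (S3), take a small $c\supseteq a$ almost containing every $a_k$. The sets $a_k\setminus c$ are finite, and each integer belongs to only finitely many of them. Pass to a subsequence on which they are pairwise disjoint, and apply (S2).

### The construction

List all subsets of $[\omega]^{<\omega}$ as $(A_\alpha)_{\alpha<\omega_1}$. List all countable subsets of $\mathcal P(\omega)$ as $(D_\alpha)_{\alpha<\omega_1}$, with $D_0=\emptyset$.

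We construct small sets $b_\alpha$ and an increasing sequence of countable families $I_\alpha$ of small sets, each closed under finite unions. Every member of $I_\alpha$ will be almost disjoint from every $b_\eta$ with $\eta<\alpha$. Start with $I_0=[\omega]^{<\omega}$, and take unions at limits.

At stage $\alpha$, let $\mathcal D_\alpha$ be the countable collection of all families
$$\{a\in D_\xi:a\cap b_\eta=u_\eta\text{ for all }\eta\in B\},$$
where $\xi\le\alpha$, $D_\xi\subseteq I_\alpha$, $B\subseteq\alpha$ is finite, and each $u_\eta\subseteq\omega$ is finite. We choose a small $b_\alpha$ with the following properties.

* **(B1)** $b_\alpha$ is almost disjoint from every member of $I_\alpha$.
* **(B2)** If each member of $I_\alpha$ is disjoint from some member of $A_\alpha$, then $b_\alpha$ is the union of a sequence of pairwise disjoint members of $A_\alpha$.
* **(B3)** If $D\in\mathcal D_\alpha$, $a\in\overline D$ and $a\cap b_\alpha$ is finite, then $a$ is in the closure of $\{a'\in D:a'\cap b_\alpha=a\cap b_\alpha\}$.

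If the hypothesis of (B2) fails, take $b_\alpha=\emptyset$. Otherwise list $I_\alpha$ as $(c_n)$, and list $\mathcal D_\alpha$ as $(D^n)$ with each member repeated infinitely often. At step $n$, choose in order:

1. an integer $m_n\ge n$ with $s_0,\dots,s_{n-1}\subseteq m_n$;
2. a finite $E_n\subseteq D^n$ with $\{a\cap m_n:a\in E_n\}=\{a\cap m_n:a\in D^n\}$;
3. a set $s_n\in A_\alpha$ disjoint from $m_n\cup\bigcup_{i\le n}\bigl(c_i\cup\bigcup E_i\bigr)$, which is a member of $I_\alpha$.

By (S2), some subsequence of $(s_n)$ has small union. Let $b_\alpha$ be that union. Then (B1) and (B2) hold.

For (B3), note that $a'\cap b_\alpha\subseteq m_n$ for all $a'\in E_n$. There are arbitrarily large $n$ with $D^n=D$ and $a\cap b_\alpha\subseteq m_n$. For each such $n$, some $a'\in E_n$ agrees with $a$ below $m_n$, and then $a'\cap b_\alpha=a\cap b_\alpha$.

To form $I_{\alpha+1}$, add the following sets to $I_\alpha$ and close under finite unions.

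* An infinite small set $z_\alpha$ almost disjoint from all members of $I_\alpha$ and all $b_\eta$ with $\eta\le\alpha$. It exists by (S1) and (S2).
* If one exists, a small set that is the union of an infinite subfamily of $D_\alpha$ and is almost disjoint from all $b_\eta$ with $\eta\le\alpha$.

Finally, put $I=\bigcup_\alpha I_\alpha$. Every member of $I$ is almost disjoint from every $b_\alpha$.

### Verification

**$G_I$ is not metrizable.** Every countable subset of $I$ lies in some $I_\alpha$, and no member of $I_\alpha$ contains $z_\alpha$.

**$G_I$ is Fréchet.** If the identity is in the closure of $A_\alpha$, then the hypothesis of (B2) holds. Each $a\in I$ has finite intersection with $b_\alpha$, so it misses all but finitely many terms of the sequence in (B2). That sequence therefore converges to the identity.

**$G_I$ has calibre $(\omega_1,\omega)$.** It suffices to find an infinite bounded subset of each uncountable $Y\subseteq I$.

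Take a countable $N\prec H(\theta)$, for large $\theta$, containing $Y$ and the whole construction. Put $\delta=N\cap\omega_1$ and fix $a\in Y\setminus N$. For finite $B\subseteq\omega_1$, let
$$Y_B=\{a'\in Y:a'\cap b_\eta=a\cap b_\eta\text{ for all }\eta\in B\}.$$
We claim that $a\in\overline{Y_B\cap N}$.

The sets $a\cap b_\eta$ are finite, so $Y_{B\cap\delta}\in N$. By elementarity, it has a countable dense subset $D_\xi$ with $\xi<\delta$. Thus $a\in\overline{D_\xi}$ and $D_\xi\subseteq I\cap N\subseteq I_\delta$. For each $\eta\in B\setminus\delta$, the family $D_\xi\cap Y_{B\cap\eta}$ belongs to $\mathcal D_\eta$. Applying (B3) at these $\eta$ in increasing order gives $a\in\overline{D_\xi\cap Y_B}$. This proves the claim.

Let $\gamma$ be such that $Y\cap N=D_\gamma$, and write $\gamma+1$ as an increasing union of finite sets $B_k$. By the claim, and since $a\notin N$, there are distinct $a_k\in Y_{B_k}\cap N$ converging to $a$.

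For each $\eta\le\gamma$, we have $a_k\cap b_\eta=a\cap b_\eta$ for all large $k$. Hence $\bigcup_ka_k$ is almost disjoint from $b_\eta$. By (S3), some subsequence has small union. So at stage $\gamma$ the union of an infinite subfamily of $D_\gamma\subseteq Y$ was added to $I$. That subfamily is bounded. ∎
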